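\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bfe}{{\boldsymbol e}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\avg}{{\mathbb E}}
\newcommand{\dist}{d_\mathrm{H}}
\newcommand{\Pc}{P_\mathrm{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{\indent Remark}

\begin{document}

\title{Update-Efficiency and Local Repairability Limits\\
       by Splitting Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes for distributed storage should be cheap to update and cheap to
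repair. Mazumdar, Chandar and Wornell proved that a linear code of
positive rate that is reliable on the binary erasure channel must
rewrite logarithmically many encoded bits for some single-bit change
of the message. Their proof rests on martingale concentration.

We give a short proof that uses no concentration inequality. Splitting
a column of the generator matrix into unit vectors can only help the
decoder, and splitting every column leaves a repetition code. The
resulting bound is exact for repetition codes, and it doubles the
constant in front of the logarithm.

The same step proves the companion result, that a rate within
$\epsilon$ of capacity requires repair groups of size
$\Omega(\log 1/\epsilon)$. Two further short arguments treat the
update-efficiency of nonlinear codes, including the erasure case that
those authors left as a conjecture.
\end{abstract}

\begin{IEEEkeywords}
erasure channel, linear codes, locally updatable codes, locally
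recoverable codes, repetition codes, strong converse
\end{IEEEkeywords}

\section{Introduction}

Stored data is edited, and the servers that hold it fail. A storage
code should therefore absorb a small edit by rewriting few symbols, and
restore a lost symbol by reading few others. Mazumdar, Chandar and
Wornell \cite{MCW} determined, up to constant factors, how far these
requirements are compatible with reliable decoding under random
failures. Their main results are converses, and the purpose of this
paper is to prove them more simply.\footnote{Theorem numbers for
\cite{MCW} refer to arXiv:1305.3224, as revised in October 2013.}

\subsection{Update-Efficiency}

The capacity of the binary erasure channel (BEC) can be approached by
codes of length $n$ in which a change of one message bit alters
$t=O(\log n)$ encoded bits \cite{ASV}. The main theorem of \cite{MCW},
Theorem~7 there, shows that linear codes of positive rate need
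$t=\Omega(\log n)$. Its proof bounds the expected rank of the unerased
columns of the generator matrix, shows that this rank is a Lipschitz
function of the erasures, applies Azuma's martingale inequality, and
then converts a rank deficiency into a decoding error. A later argument
of Ganesan \cite{Ganesan} uses Fano's inequality instead, but concludes
only that $t\to\infty$.

We replace these steps by one fact of linear algebra: if a vector lies
outside a subspace, then so does one of the unit vectors of which it is
the sum. It follows that no linear code is better than the repetition
code with the same row weights, whose success probability is an
explicit product. The proof quotes no outside result, and it gives
more. Under the hypothesis of \cite[Thm.~7]{MCW}, the lower bound on
the error probability rises from $1/2-\epsilon$ to $1-\epsilon$, and at
positive rate the lower bound on $t$ doubles.

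Replacing a shared random element by independent copies is an old
device in percolation and network reliability; see McDiarmid
\cite{McDiarmid}, van den Berg and Kesten \cite{BK}, and Polesskii
\cite{Polesskii}. The closest inequalities that we know are the bound
of Lomonosov and Polesskii \cite{LP} on the reliability of a network in
terms of a family of cuts, and the theorem of Douthitt and Oxley
\cite{DO} that a matrix of full row rank has no more column bases than
the product of its row weights. What we add is the application of the
device to the whole distribution of the rank, and through it to coding
converses.

\subsection{Local Repairability}

In a locally repairable code \cite{GHSY}, each symbol is a function of
at most $r$ others. The second principal result of \cite{MCW},
Theorem~15 there, is that any such code operating within $\epsilon$ of
the capacity of the BEC has $r=\Omega(\log1/\epsilon)$, unless its
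error probability tends to one. That proof also relies on Azuma's
inequality. Mazumdar \cite{Mazumdar} later found the exact capacity for
each $r$. His converse uses Fano's inequality, so it shows only that
the error probability does not vanish.

We obtain the strong form, at the exact capacity and for nonlinear
codes, by splitting the columns of the incidence matrix of the repair
groups. The other ingredients are K\H{o}nig's theorem and Chebyshev's
inequality.

\subsection{Channels with Errors and General Codes}

On the binary symmetric channel (BSC), \cite[Thm.~8]{MCW} extends the
logarithmic bound to nonlinear codes by a packing argument. We point
out that this is an instance of a bound of Alvim \emph{et al.}
\cite{Alvim} from differential privacy, and we include the few lines
that prove it. The corresponding statement for the BEC is conjectured
in \cite[Remark~1]{MCW}. We know of no earlier proof, and we supply
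one. Neither result is needed elsewhere in the paper.

\subsection{Organization}

Section~\ref{sec:notation} fixes notation. The proof of the main
theorem is in Section~\ref{sec:linear}, and nonlinear codes are treated
in Section~\ref{sec:general}. Section~\ref{sec:local} proves the
converse for local recovery, and Section~\ref{sec:conc} closes with two
questions.

\section{Definitions and Notation}\label{sec:notation}

The channel BEC($p$), $0<p<1$, erases each bit independently with
probability $p$. The channel BSC($p$), $0<p<1/2$, flips each bit
independently with probability $p$. We write $\log$ for the base-$2$
logarithm, $\dist$ for Hamming distance, and $\bfe_i$ for the $i$th
unit vector. A code is a nonempty set $\cC\subseteq\ff_2^n$, and its
rate is $\frac1n\log|\cC|$.

\begin{definition}
A code with a bijective encoding $\phi:\ff_2^k\to\cC$ has
\emph{update-efficiency} $t$ if
$\dist(\phi(\bfx),\phi(\bfx+\bfe_i))\le t$ for all $\bfx$ and $i$.
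\end{definition}

For a linear code with $\phi(\bfx)=\bfx^TG$, this means that each row
of the $k\times n$ generator matrix $G$ has weight at most~$t$.

\begin{definition}
A code has \emph{local recoverability} $r\ge1$ if, on the code, each
coordinate $i$ is a function of a fixed set of at most $r$ other
coordinates. These coordinates together with $i$ form the \emph{repair
group} of $i$.
\end{definition}

We denote by $\Pc$ the probability that maximum likelihood decoding
recovers a uniformly chosen codeword. Every decoder thus has average
error probability at least $1-\Pc$.

For a set $U$ of coordinates, $\cC_U$ is the projection of $\cC$ onto
$U$, and $M_U$ is the submatrix of a matrix $M$ with columns in $U$. On
the BEC, $I$ denotes the random set of unerased coordinates. Given $I$,
the decoder is correct on exactly one codeword for each element of
$\cC_I$, so
\begin{equation}\label{eq:pc}
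\Pc=\avg|\cC_I|/|\cC|.
\end{equation}
For a linear code this reads $\Pc=\avg\,2^{\rank(G_I)-k}$.

\section{Impossibility results for update-efficiency}

We consider linear codes on the BEC first, and then general codes on
both channels.

\subsection{Impossibility result for linear codes}\label{sec:linear}

To \emph{split} a column $\bfv$ of a binary matrix is to replace it by
the unit columns $\bfe_i$, $i\in\supp(\bfv)$. In coding terms, we stop
sending a sum of message bits and send its summands separately. This
changes the length of the code but none of the row weights.

\begin{lemma}\label{lem:split}
Let $M$ be a binary matrix with row weights $w_1,\dots,w_m$. Delete
each column independently with probability $p$, and let $I$ be the set
of surviving columns. Then, for every nondecreasing function $f$,
\[
\avg f(\rank(M_I))\le\avg f(B_1+\dots+B_m),
\]
where the $B_i$ are independent bits with $\Pr(B_i=0)=p^{w_i}$.
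\end{lemma}
\begin{IEEEproof}
Since $\bfv$ is the sum of the $\bfe_i$ with $i\in\supp(\bfv)$, rank
has the following property.
\begin{itemize}
\item[$(*)$] Appending a column $\bfv$ to a matrix raises its rank by
$0$ or $1$. If $\bfv$ raises it, then so does some $\bfe_i$ with
$i\in\supp(\bfv)$.
\end{itemize}
We claim that splitting a column $\bfv$ cannot decrease
$\avg f(\rank(M_I))$. Condition on which of the other columns survive,
and let $\rho$ be the rank of those survivors. If $\bfv$ does not raise
this rank, then the total rank is $\rho$ before the split and at least
$\rho$ after it. Otherwise, take $\bfe_i$ as in $(*)$. The total rank
is $\rho+\mathbf 1\{\bfv\text{ survives}\}$ before the split and at
least $\rho+\mathbf 1\{\text{the new column }\bfe_i\text{ survives}\}$
after it. The two indicators have the same distribution, which proves
the claim.

Now split all the columns. The resulting matrix consists of $w_i$
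copies of $\bfe_i$ for each $i$. Its surviving columns have rank
$\sum_iB_i$, where $B_i$ indicates that some copy of $\bfe_i$ survives.
\end{IEEEproof}

\begin{theorem}\label{thm:linear}
A linear code of length $n$, dimension $k$ and update-efficiency $t$,
used over BEC($p$), has
\begin{equation}\label{eq:main}
\Pc\le(1-p^t/2)^k\le e^{-kp^t/2}.
\end{equation}
In particular, if $0<\epsilon<1$ and
\begin{equation}\label{eq:hyp}
t<\frac{\ln\frac{k^2}{2n\ln(1/\epsilon)}}{2\ln\frac1p},
\end{equation}
then the average probability of error exceeds $1-\epsilon$.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:split}, with $M=G$ and $f(s)=2^{s-k}$, gives
\[
\Pc\le\prod_{i=1}^k\avg\,2^{B_i-1}
=\prod_{i=1}^k\Big(1-\frac{p^{w_i}}2\Big)
\le\Big(1-\frac{p^t}2\Big)^k.
\]
Condition \eqref{eq:hyp} says that $\ln(1/\epsilon)<(kp^t)^2/(2n)$. As
$kp^t\le n$, it implies $\ln(1/\epsilon)<kp^t/2$, and so
$\Pc<\epsilon$.
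\end{IEEEproof}

Condition \eqref{eq:hyp} is exactly the hypothesis of
\cite[Thm.~7]{MCW}, whose conclusion is an error probability of at
least $1/2-\epsilon$. That theorem is therefore proved in full.

\begin{remark}
The first inequality in \eqref{eq:main} is an equality for the code
that repeats each message bit $t$ times. Moreover, if
$t\le(1-\alpha)\ln k/\ln(1/p)$ with $\alpha>0$, then
$\Pc\le e^{-k^\alpha/2}$, whatever the length of the code. At a fixed
positive rate, reliable decoding thus needs
$t\ge(1-o(1))\ln n/\ln(1/p)$, which is twice what \eqref{eq:hyp}
yields.
\end{remark}

\subsection{Impossibility for general codes}\label{sec:general}

On the BSC, neighboring messages give every output comparable
likelihoods. This is the definition of differential privacy, and the
next bound is a case of \cite[Thm.~1]{Alvim}. Its second assertion
contains \cite[Thm.~8]{MCW}.

\begin{theorem}\label{thm:bsc}
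Let $\lambda=(p/(1-p))^t$. Any code of size $2^k$ and update-efficiency
$t$, used over BSC($p$), has $\Pc\le(1+\lambda)^{-k}$. In particular,
if $t\le(1-\alpha)\log k/\log((1-p)/p)$ with $\alpha>0$, then
$\Pc\le2^{-k^\alpha}$.
\end{theorem}
\begin{IEEEproof}
Let $W(\bfy|\bfx)$ be the probability of output $\bfy$ given message
$\bfx$, and let $\theta$ be the decoder. Changing one message bit
multiplies $W(\bfy|\bfx)$ by at least $\lambda$. Hence
\begin{align*}
2^k=\sum_{\bfy}\sum_{\bfx}W(\bfy|\bfx)
&\ge\sum_{\bfy}W(\bfy|\theta(\bfy))
   \sum_{\bfx}\lambda^{\dist(\bfx,\theta(\bfy))}\\
&=2^k\Pc\,(1+\lambda)^k.
\end{align*}
For the second assertion, use $k\lambda\ge k^\alpha$ and
$1+\lambda\ge2^\lambda$.
\end{IEEEproof}

On the BEC, the length must enter the bound: \cite[Remark~1]{MCW} gives
reliable nonlinear codes of exponential length in which $t$ grows
arbitrarily slowly. We combine the chain rule, used as in
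\cite{Ganesan}, with the blowing-up idea of Ahlswede, G\'acs and
K\"orner \cite{AGK}. For this theorem only, we need a standard variance
bound \cite[Cor.~3.2]{BLM}: if a function of $n$ independent variables
changes by at most $1$ when any one variable changes, then its variance
is at most $n/4$.

\begin{theorem}\label{thm:bec}
If a code of length $n$, size $2^k$ and update-efficiency $t$ has
$\Pc\ge5/6$ over BEC($p$), then $kp^t\le4\sqrt n\log(2n)$. At a fixed
positive rate, therefore,
\[
t\ge(1-o(1))\frac{\ln n}{2\ln(1/p)}.
\]
\end{theorem}
\begin{IEEEproof}
Fix a maximum likelihood decoder $\theta:\{0,1,?\}^n\to\ff_2^k$, and
let $\cS$ be the set of messages that it recovers with probability at
least $1/2$. By Markov's inequality, $|\cS|\ge\frac23 2^k$. Let $X$ be
uniform on $\cS$ and let $Y$ be the channel output.

For each $i$ we have
$\Pr(X+\bfe_i\notin\cS)\le(2^k-|\cS|)/|\cS|\le1/2$. So, with
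probability at least $p^t/2$, both $X$ and $X+\bfe_i$ lie in $\cS$ and
are consistent with $Y$. In that case $X_i$ is uniform given $Y$ and
the other message bits. By the chain rule,
\[
H(X|Y)\ge\sum_{i=1}^kH\big(X_i\,\big|\,Y,(X_j)_{j\ne i}\big)\ge kp^t/2.
\]

Next, let $D$ be the Hamming distance from $Y$ to the set
$\theta^{-1}(X)$. Given $X$, the variable $D$ has variance at most
$n/4$ and vanishes with probability at least $1/2$, so its mean $\mu$
satisfies $\mu^2/2\le n/4$. Given $Y$ and $D$, the message $X$ is the
image under $\theta$ of one of at most $(2n)^D$ words. Hence
\begin{align*}
H(X|Y)&\le H(D)+\avg D\cdot\log(2n)\\
&\le\log(n+1)+\sqrt{n/2}\,\log(2n)\\
&\le2\sqrt n\log(2n).
\end{align*}
Comparing the two bounds on $H(X|Y)$ proves the theorem.
\end{IEEEproof}

\section{Impossibility result for local recovery}\label{sec:local}

A repair group that arrives intact contains a redundant symbol. If the
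groups were disjoint, the law of large numbers would count these
symbols for us. Splitting reduces overlapping groups to that case.

Since the code may be nonlinear, we use a combinatorial version of
rank. The \emph{term rank} of a binary matrix is the largest number of
its ones that lie in distinct rows and distinct columns. By K\H{o}nig's
theorem \cite[Ch.~5]{vLW}, it equals the least total number of rows and
columns that cover all the ones.

Term rank has property $(*)$. Indeed, a set of ones in distinct rows
and columns uses at most one entry of the new column $\bfv$, and if
that entry is in row $i$, then $\bfe_i$ serves equally well. Also, for
a matrix of unit columns, term rank and rank both count the nonzero
rows. The proof of Lemma~\ref{lem:split} used nothing else, so
\emph{the lemma holds for term rank}.

\begin{theorem}\label{thm:local}
Let $\Delta=(1-p)^{r+1}/(r+1)$ and $\eta>0$. Any code of length $n$,
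local recoverability $r$ and rate at least $1-p-\Delta+3\eta$, used
over BEC($p$), has
\[
\Pc\le2^{-\eta n}+\frac1{2\eta^2n}.
\]
\end{theorem}
\begin{IEEEproof}
Following the usual greedy procedure \cite{GHSY}, choose coordinates
$i_1,\dots,i_m$, each outside the repair groups of its predecessors,
until their groups cover all coordinates. Then $n/(r+1)\le m\le n$. If
a set $U$ contains $s$ of these groups, the $s$ corresponding chosen
coordinates can be computed, in order, from the rest of $U$. Thus
$|\cC_U|\le2^{|U|-s}$.

Let $M$ be the $m\times n$ incidence matrix of the chosen groups, and
let $\nu$ be the term rank of the submatrix of \emph{erased} columns.
Cover the ones of that submatrix by $a$ rows and $b$ columns, with
$a+b=\nu$. Adding those $b$ coordinates to $I$ gives a set $U$ that
contains the other $m-a$ groups. Therefore
\begin{equation}\label{eq:proj}
|\cC_I|\le|\cC_U|\le2^{|I|+b-(m-a)}=2^{|I|+\nu-m}.
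\end{equation}

Apply Lemma~\ref{lem:split} to term rank, with deletion probability
$1-p$ and with $f$ the indicator of an upper tail. It bounds the upper
tail of $\nu$ by that of a sum of $m$ independent bits whose mean is at
most $m-m(1-p)^{r+1}\le m-\Delta n$. By Chebyshev's inequality, each of
the bounds
\[
\nu-m\le(\eta-\Delta)n,\qquad |I|\le(1-p+\eta)n
\]
fails with probability at most $1/(4\eta^2n)$. When both hold,
\eqref{eq:proj} gives $|\cC_I|\le2^{-\eta n}|\cC|$. The theorem now
follows from \eqref{eq:pc}.
\end{IEEEproof}

This yields \cite[Thm.~15]{MCW}, with an explicit constant.

\begin{corollary}
Fix $\epsilon>0$ and $\beta<1$, and let $c=1/\log(2/(1-p)^2)$. For all
sufficiently large $n$, every code of length $n$ and rate at least
$1-p-\epsilon$ whose error probability over BEC($p$) is at most $\beta$
has local recoverability at least $c\log(1/\epsilon)$.
\end{corollary}
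\begin{IEEEproof}
For each of the finitely many integers $r$ with
$1\le r<c\log(1/\epsilon)$, we have $\Delta\ge((1-p)^2/2)^r>\epsilon$.
Theorem~\ref{thm:local}, with $\eta=(\Delta-\epsilon)/3$, then gives
$\Pc<1-\beta$ for large $n$.
\end{IEEEproof}

\begin{remark}
The threshold $1-p-\Delta$ cannot be lowered, because every smaller
rate is achievable \cite[Thm.~1]{Mazumdar}. If the two sums of
independent bits are estimated by the Chernoff bound, the same proof
gives the exponential decay $\Pc\le2^{-\eta n}+2e^{-2\eta^2n}$.
\end{remark}

\section{Concluding Remarks}\label{sec:conc}

Property $(*)$ holds over every field. For linear codes over $\ff_q$ on
the $q$-ary erasure channel, the proof of Theorem~\ref{thm:linear}
therefore gives $\Pc\le(1-(1-1/q)p^t)^k$, again with equality for
repetition.

Splitting discards all information about the rate, so our argument does
not show how the best constant in front of $\ln n$ depends on the gap
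to capacity. We also do not know whether the factor of two between the
linear and nonlinear erasure bounds can be removed.

\begin{thebibliography}{99}

\bibitem{MCW}
A.~Mazumdar, V.~Chandar, and G.~W. Wornell, ``Update-efficiency and
local repairability limits for capacity approaching codes,''
\emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014;
arXiv:1305.3224.

\bibitem{ASV}
N.~P. Anthapadmanabhan, E.~Soljanin, and S.~Vishwanath,
``Update-efficient codes for erasure correction,'' in \emph{Proc. 48th
Allerton Conf. Commun., Control, Comput.}, 2010.

\bibitem{Ganesan}
G.~Ganesan, ``Rates of linear codes with low decoding error
probability,'' arXiv:1709.03538, 2017.

\bibitem{McDiarmid}
C.~McDiarmid, ``Clutter percolation and random graphs,'' \emph{Math.
Programming Study}, vol.~13, pp.~17--25, 1980.

\bibitem{BK}
J.~van den Berg and H.~Kesten, ``Inequalities with applications to
percolation and reliability,'' \emph{J. Appl. Probab.}, vol.~22,
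pp.~556--569, 1985.

\bibitem{Polesskii}
V.~P. Polesskii, ``Clutter untyings, correlation inequalities, and
bounds for combinatorial reliability,'' \emph{Probl. Peredachi Inf.},
vol.~33, no.~3, pp.~50--70, 1997.

\bibitem{LP}
M.~V. Lomonosov and V.~P. Polesskii, ``An upper bound for the
reliability of information networks,'' \emph{Probl. Inf. Transm.},
vol.~7, no.~4, pp.~337--339, 1971.

\bibitem{DO}
J.~D. Douthitt and J.~Oxley, ``Bounding the number of bases of a
matroid,'' preprint, Louisiana State University.

\bibitem{GHSY}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of
codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11,
pp.~6925--6934, 2012.

\bibitem{Mazumdar}
A.~Mazumdar, ``Capacity of locally recoverable codes,''
arXiv:1808.10262, 2018.

\bibitem{Alvim}
M.~S. Alvim, M.~E. Andr\'es, K.~Chatzikokolakis, P.~Degano, and
C.~Palamidessi, ``Differential privacy: on the trade-off between
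utility and information leakage,'' arXiv:1103.5188, 2011.

\bibitem{AGK}
R.~Ahlswede, P.~G\'acs, and J.~K\"orner, ``Bounds on conditional
probabilities with applications in multi-user communication,''
\emph{Z. Wahrsch. Verw. Gebiete}, vol.~34, pp.~157--177, 1976.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ.
Press, 2013.

\bibitem{vLW}
J.~H. van Lint and R.~M. Wilson, \emph{A Course in Combinatorics},
2nd~ed. Cambridge Univ. Press, 2001.

\end{thebibliography}

\end{document}
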